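\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\oo}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\im}{\operatorname{im}}

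\begin{document}
\title[The Hilbert scheme at a rope]{The Hilbert scheme at a rope:
obstructions, components and multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagel, Notari and Spreafico proved that the ropes of degree $d\geq 3$ on
lines lie on a generically smooth component of the Hilbert scheme if their
genus is small enough. We remove the condition on the genus and decide, for
every such rope, whether it is obstructed. Then we allow the support to have
any genus $\gamma$. The general nonspecial rope of multiplicity $d\geq 4$ and
genus $g$ is unobstructed if and only if $g-1\leq(2d-1)(\gamma-1)$. Just
beyond this bound, and for large $\gamma$, ropes fill generically non-reduced
components, even in characteristic zero. Nonspecial double curves fill a
component if and only if $2(g-1)\leq5(\gamma-1)$. In characteristic two this
component has multiplicity $2^{3\gamma-2-g}$.
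\end{abstract}
\subjclass[2020]{Primary 14C05, 14H10; Secondary 14D15, 14H60}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Hilbert scheme in the neighborhood of a
rope. The ground field $K$ is algebraically closed, of any characteristic.
A \emph{$d$-rope} on a smooth connected curve $Y\subset\pp^n$ is a subscheme
$C$ with $\cI_Y^2\subset\cI_C\subset\cI_Y$ whose \emph{conormal bundle}
$E=\cI_Y/\cI_C$ is locally free of rank $d-1$ on $Y$. Genus always means
arithmetic genus, and \emph{unobstructed} means that $C$ is a smooth point of
the Hilbert scheme. Throughout, $2\leq d\leq n-1$.

Much of the work on deformations of ropes is concerned with smoothing them
(cf., e.g., \cite{Gon}, \cite{GGP}, \cite{BGK}). At the other extreme, ropes
may fill a whole component. For ropes on lines this was shown by Nagel, Notari
and Spreafico \cite[Theorem 6.14]{NNS}: if $d\geq3$, $g\leq d-n$, and either
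$g\leq-3(d-1)$ or $g=-2(d-1)$, then the $d$-ropes of genus $g$ are dense in a
generically smooth component. They also showed that double lines of genus
$g\leq-2$ are dense in a component, which is non-reduced exactly when
$\chr K=2$ and $g\leq-3$ \cite[Theorem 6.13]{NNS}. Notari, Ojeda and Spreafico
\cite{NOS} obtained generically smooth components of double conics of genus
$g\leq-2$ in characteristic zero.

Ropes on lines exist for every $g\leq 0$. Our first result covers this whole
range.

\begin{thm}\label{thm-lines}
Let $d\geq3$ and $g\leq0$. Then some generically smooth component of
$\Hilb_{d,g}(\pp^n)$ contains all $d$-ropes of genus $g$ on lines. More
precisely, put $\rho=(n-1)(d+1-g)-(d-1)^2$.
\begin{itemize}
\item[(a)] If $g\leq-3(d-1)$ or $g=-2(d-1)$, only one component contains all
these ropes. It has dimension $\rho$, and the ropes are dense in it.
\item[(b)] If $g=-2(d-1)-k$ with $0<k<d-1$, again only one component contains
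all these ropes. It has dimension $\rho+k\binom{d-k}{2}$.
\item[(c)] If $g>-2(d-1)$, each partition of $d$ into exactly $d-|g+d-1|$
parts gives a different generically smooth component containing all these
ropes.
\end{itemize}
The ropes are dense in a component only in case {\rm (a)}.
\end{thm}

Apart from the condition $g\leq d-n$, case (a) is the theorem of \cite{NNS}.
We can also treat each individual rope. Call $C$ \emph{nonspecial} if
$H^1(\oo_C(1))=0$. Every rope on a line is nonspecial, because $E(1)$ is a
quotient of a trivial bundle.

\begin{thm}\label{thm-every}
Let $d\geq3$ and let $C$ be a nonspecial $d$-rope on a smooth rational curve.
Write $E=\bigoplus_{i=1}^{d-1}\oo_{\pp^1}(e_i)$ with
$e_1\leq\dots\leq e_{d-1}$. Then $C$ is unobstructed if and only if one of the
following holds:
\begin{itemize}
\item[(i)] $e_{d-1}<2e_1$;
\item[(ii)] $e_1=1$ and $e_{d-1}=2$;
\item[(iii)] $d=3$, and either $2e_2\leq e_1+1$ or $(e_1,e_2)=(0,1)$.
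\end{itemize}
\end{thm}

Next we drop the assumption that the support is rational. Let $\cR$ be the
family of nonspecial $d$-ropes of genus $g$ on curves of degree $\ell$ and
genus $\gamma$ in $\pp^n$. We assume that it is not empty, which is true
whenever $\ell\gg0$. It is irreducible of dimension
\begin{equation}\label{eq-rho}
\rho=(n+1)d\ell+(n-1)(1-g)+(d^2+1)(\gamma-1)
\end{equation}
(Proposition \ref{prop-param}); for lines this is the number $\rho$ above.
Let $\overline{\cR}$ be its closure in the Hilbert scheme, and put
\[
\kappa=g-1-(2d-1)(\gamma-1),\qquad \tau=\tbinom d2-1 .
\]

\begin{thm}\label{thm-general}
Let $d\geq3$.
\begin{itemize}
\item[(a)] The general rope in $\cR$ is unobstructed if and only if $d=3$ or
$\kappa\leq0$.
\item[(b)] If $\gamma\geq1$, then $\overline{\cR}$ is a generically smooth
component if and only if $\kappa\leq0$. If $\gamma=0$, it is one if and only
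if $\kappa=0$ or $\kappa\leq1-d$.
\item[(c)] If $d\geq4$, $(d,\chr K)\neq(4,2)$ and $0<\tau\kappa\leq\gamma$,
then $\overline{\cR}$ is a generically non-reduced component.
\end{itemize}
\end{thm}

For example, in characteristic zero the nonspecial $4$-ropes of genus $30$ on
curves of genus $5$ fill a non-reduced component. For double curves we
determine when $\overline{\cR}$ is a component, and its scheme structure.

\begin{thm}\label{thm-double}
Let $d=2$. Then $\overline{\cR}$ is a component of the Hilbert scheme if and
only if $2(g-1)\leq5(\gamma-1)$. In this case it is generically smooth if
$\chr K\neq2$. If $\chr K=2$, the complete local ring of the Hilbert scheme at
a general point of $\cR$ is
\[
K[[y_1,\dots,y_\rho,x_1,\dots,x_N]]/(x_1^2,\dots,x_N^2),\qquad
N=3\gamma-2-g,
\]
so the component has multiplicity $2^N$. If $\gamma=0$, these descriptions
hold at every point of $\cR$.
\end{thm}

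In particular, the non-reduced component of double lines found in \cite{NNS}
has multiplicity $2^{-g-2}$. Some hypothesis like nonspeciality is needed in
these theorems, since ropes of very negative genus inherit the singularity of
the Hilbert scheme at their support (Corollary \ref{cor-special}). One
question that we do not settle is stated in Remark \ref{rem-open}.

In \cite{NNS} the normal sheaf is approached through free resolutions.
Instead, we view a deformation of a rope locally as a finite flat algebra over
the support. This point of view is related to the link between ropes and
finite covers in \cite{GGP}, and the calculus of structure constants in
Section \ref{sec-alg} is that of Miranda \cite{Mir} and Poonen \cite{Poo}. It
attaches to $E$ a bundle $T(E)$ and a quadratic map $q$ on it. In Sections
\ref{sec-normal} and \ref{sec-param} we show that $H^0(T(E))$ is the normal
space to the family of ropes and that $q$ obstructs moving in a normal
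direction. Quadratic obstructions were used in a similar way by Jelisiejew
\cite{Jel} to find non-reduced components of Hilbert schemes of points.
Section \ref{sec-gen} studies $T(E)$ and $q$ for general $E$ by degenerating
the support. Double curves are treated in Section \ref{sec-double}, and the
remaining theorems are proved in Section \ref{sec-comp}. For the standard
facts of deformation theory we refer to \cite{Har}.

\section{Structure constants}\label{sec-alg}

From now on $m=d-1$. In this section $m\geq2$, and $E$ is a locally free
module of rank $m$ over a ring or a scheme $S$. Symmetric bilinear maps
$b\colon E\times E\to S$ and $c\colon E\times E\to E$ define a commutative
product with unit on $S\oplus E$ by $xy=b(x,y)+c(x,y)$ for $x,y\in E$. For
such $b,c$ and for $\lambda\in E^*$ put
\begin{align*}
\iota(\lambda)(x,y)&=\lambda(x)y+\lambda(y)x,\\
\partial b(x,y,z)&=b(x,y)z-b(y,z)x,\\
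a_c(x,y,z)&=c(c(x,y),z)-c(x,c(y,z)).
\end{align*}
We define
\[
T(E)=\Hom(\Sym^2E,E)/\im\iota,\qquad Q(E)=\Hom(E^{\otimes3},E)/\im\partial,
\]
and let $q(c)$ be the class of $a_c$ in $Q(E)$. Note that $q(c)=0$ forces
$a_c(x,y,z)$ to lie in the span of $x$ and $z$. We write
$q(c,c')=q(c+c')-q(c)-q(c')$.

\begin{lemma}\label{lem-alg}
\begin{itemize}
\item[(a)] The maps $\iota$ and $\partial$ are locally split injective. If $E$
is a direct sum of line bundles $E_i$, then $\iota$ splits, and $T(E)$ is the
direct sum of the $E_l\otimes E_i^{-1}\otimes E_j^{-1}$ $(i\leq j)$ with one
copy of each $E_i^{-1}$ omitted.
\item[(b)] The element $q(c)$ depends only on the class $[c]\in T(E)$. Given
$c$, there is a $b$ making the product associative if and only if $q(c)=0$,
and this $b$ is unique.
\item[(c)] If $m=2$, then $q=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z_1,\dots,z_m$ be a basis. For $j\neq i$, the coefficient of $z_j$ in
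$\iota(\lambda)(z_i,z_j)$ is $\lambda(z_i)$. For $l\neq i$, the coefficient of
$z_l$ in $\partial b(z_i,z_j,z_l)$ is $b(z_i,z_j)$. This gives left inverses,
and they are compatible with rescaling the $z_i$.

(b) The $E$-component of the associator $[x,y,z]=(xy)z-x(yz)$ is
$\partial b+a_c$. Adding scalars to the arguments does not change the
associator, while replacing $E$ by the complement $\{x+\lambda(x)\}$ of $S$
replaces $c$ by $c+\iota(\lambda)$. This proves the first claim. For the
second it remains to see that $\partial b+a_c=0$ implies associativity. If it
holds, all associators are scalars. In the general identity
\[
[wx,y,z]-[w,xy,z]+[w,x,yz]=w[x,y,z]+[w,x,y]z
\]
take for $w$ and $z$ two different basis vectors. Comparing coefficients of
$w$ gives $[x,y,z]=0$.

(c) Both $a_c$ and $\partial b$ are alternating in $(x,z)$. The endomorphism
$a_c(z_1,\cdot,z_2)$ is a commutator, hence traceless, and every traceless
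endomorphism has the form $\partial b(z_1,\cdot,z_2)$.
\end{proof}

Thus $T(E)$ is locally free of rank $m\tau$. A scalar $u$ acts on it by
$u^{-1}$, so $T(E\otimes L)=T(E)\otimes L^{-1}$ for a line bundle $L$, and on
a curve $\deg T(E)=-\tau\deg E$. For a bundle $E$ on a projective curve we
consider the closed cone
\[
W(E)=\{s\in H^0(T(E))\mid q(s)=0\}.
\]

The next lemma provides two ways of showing that $q$ does not vanish.

\begin{lemma}\label{lem-nonzero}
Let $V$ be a vector space of dimension $m\geq3$ over an infinite field.
\begin{itemize}
\item[(a)] Let $\lambda\in V^*$, and let $\phi$ be an endomorphism of $V$ that
does not preserve $\ker\lambda$. Then
$c(x,y)=\lambda(x)\phi(y)+\lambda(y)\phi(x)$ satisfies $q(c)\neq0$.
\item[(b)] Assume that $m\geq4$ or that the characteristic is not two. If
$s,s'\in T(V)$ are non-zero, then $q(s,\psi s')\neq0$ for general
$\psi\in\GL(V)$.
\end{itemize}
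\end{lemma}

\begin{proof}
(a) Choose $y\in\ker\lambda$ with $\lambda(\phi y)\neq0$, and choose $z$
outside $\ker\lambda$ and outside $\langle y,\phi y\rangle$. Then
$a_c(y,y,z)=-\lambda(z)\lambda(\phi y)\phi y$ is not in $\langle y,z\rangle$.

(b) Given a basis, let $c_{ij}^l$ be the symmetric map sending $(z_i,z_j)$ to
$z_l$ and all other unordered pairs of basis vectors to zero. We claim that
every non-zero $\GL(V)$-submodule $T'$ of $T(V)$ contains $[c_{12}^3]$ for
every basis.

Let $0\neq[c]\in T'$. Suppose that $c(x,y)\in\langle x,y\rangle$ for all
independent $x,y$. Then $c(x,x)=c(x,x+y)-c(x,y)$ lies in all these planes,
hence in $\langle x\rangle$. So $c(x,\cdot)$ acts on $V/\langle x\rangle$, and
it does so by a scalar $\lambda(x)$. As $m\geq3$, the function $\lambda$ is
linear, and $c=\iota(\lambda)$, a contradiction. Hence there is a basis with
$c(z_1,z_2)=z_3$. Then $[c_{12}^3]$ is a weight component of $[c]$ for the
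diagonal torus, and the claim follows.

If (b) were false, $q(\cdot,\cdot)$ would vanish on the product of the
submodules generated by $s$ and $s'$. If $m\geq4$, take $c=c_{12}^3$ and
$c'=c_{13}^4$. Then $a_{c+c'}-a_c-a_{c'}$ has the value $z_4$ at
$(z_2,z_1,z_1)$, so $q(c,c')\neq0$. If the characteristic is not two, a change
of basis turns $c_{12}^3$ into $c_{12}^3+2c_{11}^3$. So both submodules
contain $[c_{11}^3]$ for every basis. Now take $c=c_{11}^2$ and
$c'=c_{22}^3$; the value at $(z_1,z_1,z_2)$ is $z_3$.
\end{proof}

\section{The normal sheaf of a rope}\label{sec-normal}

Let $C$ be a $d$-rope of genus $g$ on a curve $Y$ of genus $\gamma$, and put
$F=\cI_C/\cI_Y^2$. Then
\begin{equation}\label{eq-genus}
0\to F\to\cN_Y^*\to E\to0,\qquad 1-g=d(1-\gamma)+\deg E .
\end{equation}
So ropes are parametrized by an open subscheme $\cV$ of a relative Quot scheme
over the Hilbert scheme of smooth curves. The natural morphism from $\cV$ to
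the Hilbert scheme is injective on closed points. We write
\[
A\longrightarrow B
\]
for the induced map of complete local rings at $C$. Let $R$ be a local Artin
$K$-algebra. A point of $B$ with values in $R$ is a deformation $C_R$ of $C$
together with a \emph{rope structure}, that is, a deformation $Y_R\subset C_R$
of $Y$ whose ideal in $C_R$ has square zero.

Cover $Y$ by affine charts $U\subset\pp^n$ with \'etale coordinates
$t,z_1,\dots,z_m,w_1,\dots,w_{n-d}$ such that $\cI_Y=(z,w)$ and
$\cI_C=(w)+(z)^2$. Put $S=\oo(Y\cap U)$ and $S_R=S\otimes_KR$. As $S$ is
\'etale over $K[t]$, the $R[t]$-algebra $\oo_{C_R}(U)$ is an $S_R$-algebra in
a unique way compatible with its quotient $S$. By flatness it is free with
basis $1,z_1,\dots,z_m$. Hence $C_R\cap U$ has unique equations
\begin{equation}\label{eq-local}
z_iz_j=b(z_i,z_j)+c(z_i,z_j),\qquad w_h=p_h+\sum_ip_{hi}z_i,
\end{equation}
with all coefficients in $\mm_RS_R$. Conversely, such equations define a
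deformation whenever the product given by $(b,c)$ is associative. A rope
structure is given by equations $z_i=f_i$ with $f_i\in\mm_RS_R$, subject to
\begin{equation}\label{eq-rope}
c(z_i,z_j)=f_iz_j+f_jz_i,\qquad b(z_i,z_j)=-f_if_j .
\end{equation}
The $f_i,p_h,p_{hi}$ can be chosen freely. Thus deformations with a rope
structure always lift locally.

Let $\cN'$ be the sheaf of first order deformations with a rope structure. The
tangent space of $\cV$ at $C$ is $H^0(\cN')$. Moving $C$ by the vector fields
$\partial_{z_i}$, $\partial_{w_h}$, $z_i\partial_{w_h}$ changes
$f_i,p_h,p_{hi}$, so $\cN'$ is a quotient of $T_{\pp^n}|_C$. Moreover, there is
an exact sequence
\begin{equation}\label{eq-Nprime}
0\to F^*\otimes E\to\cN'\to\cN_Y\to0 .
\end{equation}
For $d=2$ and $\chr K\neq2$ we set $T(E)=E^{-2}$. The case $d=2=\chr K$ is
postponed to Section \ref{sec-double}.

\begin{prop}\label{prop-normal}
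Assume $(d,\chr K)\neq(2,2)$. A deformation of $C$ has at most one rope
structure, so $A\to B$ is surjective. If $d\geq3$, a rope structure exists if
and only if $[c]=0$ in each chart. There is an exact sequence
\[
0\to\cN'\to\cN_C\to T(E)\to0 .
\]
\end{prop}

\begin{proof}
By \eqref{eq-rope} and Lemma \ref{lem-alg}(a), or by division by $2$ if $d=2$,
the map $c$ determines $f$. Let $d\geq3$. If $c=\iota(f)$, then the formula
for $b$ in \eqref{eq-rope} holds by the uniqueness in Lemma \ref{lem-alg}(b).
To first order, associativity just says $b=0$. So in each chart $c$ identifies
$\cN_C/\cN'$ with $T(E)$.

This identification is intrinsic. Indeed, the homomorphisms
$\varphi\colon\cI_C\to\oo_C$ with values in $E$ are those with all $p_h=0$, so
they surject onto $\cN_C/\cN'$. Such a $\varphi$ induces a map from
$\cI_Y^2/\cI_Y\cI_C=\Sym^2E$ to $E$, which is $c$. For $d=2$ the subsheaf
$\cN'$ is given by $b=0$, and $b$ is the map $E^2\to\oo_Y$ induced by
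$\varphi$.
\end{proof}

\begin{prop}\label{prop-open}
Assume $(d,\chr K)\neq(2,2)$.
\begin{itemize}
\item[(a)] If $H^0(T(E))=0$, then $A\to B$ is an isomorphism.
\item[(b)] If $d\geq3$ and $W(E)=0$, then the kernel of $A\to B$ is nilpotent.
\end{itemize}
\end{prop}

\begin{proof}
Let $R'\to R$ be a small extension with kernel $K\eps$. Let $C_{R'}$ be a
deformation whose restriction $C_R$ has a rope structure. Locally the lifts of
$C_R$ form a torsor under $\cN_C$, and those with a rope structure form a
torsor under $\cN'$. Comparing $C_{R'}$ with the latter gives a global section
$s$ of $T(E)$, which vanishes if and only if $C_{R'}$ has a rope structure.
Now (a) follows by induction on the length.

For (b) consider an arc $A\to K[[\eps]]$ that does not factor through $B$. Let
$\nu$ be maximal such that it factors modulo $\eps^\nu$. Then there is a
non-zero $s\in H^0(T(E))$ such that $[c]\equiv\eps^\nu s$ modulo
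$\eps^{\nu+1}$ in every chart. The coefficient of $\eps^{2\nu}$ in the
equation $q(c)=0$ is $q(s)=0$, contradicting $W(E)=0$. So every arc factors
through $B$. The kernels of all arcs intersect in the nilradical of $A$.
\end{proof}

\begin{corol}\label{cor-special}
Let $Y\subset\pp^n$ be any smooth connected curve and $(d,\chr K)\neq(2,2)$.
For every $g\ll0$ there is a $d$-rope $C$ of genus $g$ on $Y$ such that the
complete local ring of the Hilbert scheme at $C$ is a power series ring over
the one at $Y$.
\end{corol}

\begin{proof}
Take for $E$ a direct sum of line bundles whose degrees differ by at most one,
with $\deg E$ given by \eqref{eq-genus}. For $g\ll0$ we have $H^0(T(E))=0$,
and $\cN_Y\otimes E$ is globally generated with vanishing $H^1$. As $n-1>m$, a
general map $\cN_Y^*\to E$ is onto, and it defines a rope $C$. The quotient
$F^*\otimes E$ of $\cN_Y\otimes E$ has no $H^1$, so $\cV$ is smooth over the
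Hilbert scheme of supports at $C$. Apply Proposition \ref{prop-open}(a).
\end{proof}

By Vakil's theorem \cite{Vak}, every singularity type defined over $\mathbb Z$
occurs at a smooth curve in some projective space. So no general smoothness
statement is possible for special ropes.

\section{Parameter spaces and obstructions}\label{sec-param}

We now restrict to nonspecial ropes. The following standard remark is also
used in \cite{GGP}.

\begin{lemma}\label{lem-embed}
Let $C$ be nonspecial, let $R'\to R$ be a surjection of local Artin algebras,
and let $C_R\subset\pp^n_R$ be a deformation of $C$. Then the embedding
extends to every abstract deformation over $R'$ that lifts $C_R$.
\end{lemma}

\begin{proof}
The line bundle $\oo(1)$ lifts as $H^2(\oo_C)=0$, and its sections lift as
$H^1(\oo_C(1))=0$.
\end{proof}

An abstract rope is a square-zero extension of $Y$ by $E$. It is given by a
class $\eta\in H^1(T_Y\otimes E)$, represented by the differences of local
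ring sections $\oo_Y\to\oo_C$ (cf.\ \cite{BE}, \cite{GGP}). Let $\cM$ be the
stack of abstract ropes with invariants $d,g,\gamma$, and regard $\cR$ as an
open subscheme of $\cV$.

\begin{prop}\label{prop-param}
The scheme $\cR$ is not empty if $\ell\gg0$. If it is not empty, it is smooth
and irreducible of dimension \eqref{eq-rho}, and its general member is general
in $\cM$; in particular $(Y,E)$ is general. For $C\in\cR$ we have
$H^1(\cN')=0$ and $h^0(\cN')=\rho$. If $(d,\chr K)\neq(2,2)$, then
\begin{equation}\label{eq-h0}
h^0(\cN_C)=\rho+h^0(T(E)),\qquad h^1(\cN_C)=h^1(T(E)).
\end{equation}
\end{prop}

\begin{proof}
Fix $(Y,E)$ and embed $Y$ in $\pp^n$ with large degree. Then $\oo_Y(1)$ and
$E(1)$ have no $H^1$, and $\cN_Y\otimes E=\cN_Y(-1)\otimes E(1)$ is globally
generated. A general map $\cN_Y^*\to E$ defines a member of $\cR$.

The stack of pairs $(Y,E)$ of given genus, rank and degree is smooth and
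irreducible. The map from $\cM$ to it has irreducible fibers, and it is smooth
because $H^1$ is right exact on curves. The map $\cR\to\cM$ is smooth by Lemma
\ref{lem-embed}. Its non-empty fibers are irreducible, since an embedding is
given by a nonspecial line bundle on $C$, of degree $\ell$ on $Y$, and $n+1$
sections. Hence $\cR$ is smooth and irreducible with open image in $\cM$.

By the Euler sequence $\cN'$ is a quotient of $\oo_C(1)^{n+1}$, so
$H^1(\cN')=0$. From \eqref{eq-genus} and \eqref{eq-Nprime} we get
\[
\dim\cR=\chi(\cN')=d\,\chi(\cN_Y)+(n-1)\deg E-m^2(1-\gamma).
\]
Substituting $\chi(\cN_Y)=(n+1)\ell+(n-3)(1-\gamma)$ gives \eqref{eq-rho}.
Proposition \ref{prop-normal} gives \eqref{eq-h0}.
\end{proof}

\begin{obs}
If $Y$ is rational and $d\geq3$, then \eqref{eq-h0} reads
\[
h^0(\cN_C)=\rho+\sum_{l}\sum_{i\leq j}\max\{0,e_l-e_i-e_j+1\}
-\sum_i\max\{0,1-e_i\}.
\]
For a line the numbers $e_i+1$ form the right type of \cite{NNS}. Thus the
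lower bound of \cite[Proposition 5.8]{NNS} is always an equality.
\end{obs}

A bundle on $\pp^1$ is \emph{balanced} if the degrees of its summands differ
by at most one.

\begin{prop}\label{prop-obstr}
Let $d\geq3$ and $C\in\cR$.
\begin{itemize}
\item[(a)] If $W(E)\neq H^0(T(E))$, then $C$ is obstructed.
\item[(b)] If $d=3$ and $H^1(T(E))=0$, then $C$ is unobstructed.
\item[(c)] If $Y$ is rational, $E$ is balanced with $e_1\geq0$, and
$W(E)=H^0(T(E))$, then $C$ is unobstructed.
\end{itemize}
\end{prop}

\begin{proof}
(a) Every $s\in H^0(T(E))$ lifts to $H^0(\cN_C)$. If $C$ is unobstructed, this
tangent vector extends to an arc, and $q(s)=0$ as in the proof of Proposition
\ref{prop-open}.

(b) Deformations lift locally by Lemma \ref{lem-alg}(b),(c), and
$H^1(\cN_C)=0$.

(c) As $H^1(T_Y\otimes E)=0$, we can write $\oo_C=\oo_Y\oplus E$. In each
chart we choose $t$ so that its restriction to $C$ lies in $\oo_Y$. The sheaf
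of derivations of $\oo_C$ has a filtration with quotients $T_Y$,
$T_Y\otimes E$ and $E^*\otimes E$, so its $H^1$ vanishes. Hence an abstract
first order deformation of $C$ is determined by its class in $H^0(\cT^1_C)$,
where $\cT^1_C=\operatorname{coker}(T_{\pp^n}|_C\to\cN_C)=T(E)$.

Take a tangent vector to the Hilbert scheme at $C$, with class
$s\in H^0(T(E))$. By Lemma \ref{lem-alg}, $s=[c]$ for a global $c$, and there
is a global $b$ such that $(b,c)$ is associative. The product
$\eps^2b+\eps c$ on $\oo_Y\oplus E$ defines an abstract deformation over
$K[[\eps]]$ with first order class $s$. By Lemma \ref{lem-embed} the given
tangent vector extends to an arc. So the tangent cone fills the tangent space,
and $A$ is regular.
\end{proof}

\section{Global sections for a general conormal bundle}\label{sec-gen}

Let $m\geq2$. By \eqref{eq-genus} and Riemann--Roch we have
\[
\kappa=m(1-\gamma)-\deg E,\qquad \chi(T(E))=\tau\kappa .
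\]

\begin{prop}\label{prop-gen}
Let $\gamma\geq1$ and let $(Y,E)$ be general of given rank and degree.
\begin{itemize}
\item[(a)] $h^0(T(E))=\max\{0,\tau\kappa\}$.
\item[(b)] If $\kappa>0$ and $m\geq3$, then $W(E)\neq H^0(T(E))$.
\item[(c)] If in addition $(m,\chr K)\neq(3,2)$, then
$\dim W(E)\leq\max\{0,\tau\kappa-\gamma\}$.
\end{itemize}
\end{prop}

\begin{proof}
Consider a family of bundles on smooth or nodal curves. Property (a) is open.
Where it holds, the spaces $H^0(T(E))$ form a vector bundle in which the
$W(E)$ form a closed cone, so (b) and (c) are open there. A bundle on a nodal
curve extends to a smoothing of the curve. Hence it suffices to give one
example on a smooth or an irreducible nodal curve of genus $\gamma$. We use
induction on $\gamma$, keeping $m$ and $\kappa$ fixed.

\emph{Step 1: $\gamma=1$.} Let $Y$ be an ordinary elliptic curve. If
$\kappa=0$, take a sum of general line bundles of degree zero. Then $T(E)$ is
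a sum of non-trivial line bundles of degree zero and has no sections.

If $\kappa\neq0$, write $(m,-\kappa)=r(m',e')$ with $r\geq1$ and $m',e'$
coprime. Let $\pi\colon Y'\to Y$ be a connected cyclic \'etale cover of degree
$m'$ and $M$ a line bundle of degree $e'$ on $Y'$. Put $E_0=\pi_*M$ and
$E=E_0^{\oplus r}$. Then $\pi^*E$ is a sum of line bundles of degree $e'$, and
$\pi^*T(E)$ is a sum of line bundles of degree $-e'$. So $T(E)$ has no
sections if $\kappa<0$, and its dual has no sections if $\kappa>0$. This
proves (a).

For (b) we apply Lemma \ref{lem-nonzero}(a) at the generic point of $Y$. If
$r\geq2$, choose a non-zero $\lambda_0\colon E_0\to\oo_Y$, put
$\lambda=(\lambda_0,\dots,\lambda_0)$, and let $\phi$ be the projection onto
the first summand. Then $\phi$ does not preserve $\ker\lambda$.

If $r=1$, then $E$ is semistable of coprime rank and degree, hence
indecomposable. By Atiyah \cite[Theorem 7 and its Corollary]{Ati}, such a
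bundle satisfies $E\otimes P\cong E$ for every line bundle $P$ with
$P^m\cong\oo_Y$. As $Y$ is ordinary, there is a non-trivial such $P$. Choose an
isomorphism $\phi\colon E\to E\otimes P^{-1}$ and a non-zero map
$\lambda\colon E\to P$, which exists since $\deg E<0$. If $\phi$ preserved
$\ker\lambda$, it would induce a surjection $L\to L\otimes P^{-1}$ for the line
bundle $L=\im\lambda$. This is impossible.

In both cases $\lambda(x)\phi(y)+\lambda(y)\phi(x)$ defines a global section
of $T(E)$ outside $W(E)$. This proves (b), which implies (c) for $\gamma=1$.

\emph{Step 2: from $\gamma$ to $\gamma+1$.} Let $(Y,E)$ be smooth of genus
$\gamma$ with the stated properties. Choose distinct points $y_1,y_2\in Y$,
frames of $E$ near them, a local parameter $t$ at $y_1$, and $\psi\in\GL_m$.
In the situation of (c), pick a non-zero section in each positive-dimensional
component of $W(E)$, and choose $y_1,y_2$ such that none of these sections
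vanishes there. By Lemma \ref{lem-nonzero}(b) we can then choose $\psi$ such
that the equation
\begin{equation}\label{eq-cut}
q(\sigma(y_1),\psi\sigma(y_2))=0\qquad(\sigma\in W(E))
\end{equation}
does not hold identically on any of these components.

Put $\tilde E=E(-y_1)$, framed near $y_1$ by $t$ times the frame of $E$. Then
$T(\tilde E)=T(E)(y_1)$, and a section $\sigma$ of $T(E)$ has the expression
$t\sigma$ near $y_1$ when regarded as a section of $T(\tilde E)$. Identify
$y_1$ with $y_2$. For $u\in K^*$ glue the fiber of $\tilde E$ at $y_2$ to the
fiber at $y_1$ by $u^{-1}\psi$. We obtain a bundle $E_u$ of degree $\deg E-m$
on a nodal curve of genus $\gamma+1$, so $\kappa$ is unchanged. The space
$H^0(T(E_u))$ is
\[
H_u=\{s\in H^0(T(\tilde E))\mid s(y_1)=u\,\psi s(y_2)\}.
\]
This also makes sense for $u=0$, and $H_0=H^0(T(E))$. By semicontinuity, (a)
holds for general $u$. Hence the $H_u$ form a vector bundle near $u=0$, and
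(b) holds for general $u$ as well.

For (c) expand $s=s_0+s_1t+\cdots$ at $y_1$. The coefficient of $t$ in
$q(s)=0$ is $q(s_1,s_0)=0$. If $u\neq0$ and $s\in H_u$, we may divide by $u$.
Thus $W(E_u)$ equals
\[
Z_u=\{s\in H_u\mid q(s)=0,\ q(s_1,\psi s(y_2))=0\}.
\]
The $Z_u$, $u\in K$, form a closed family of cones, and $Z_0$ is the subset of
$W(E)$ defined by \eqref{eq-cut}. So for general $u$
\[
\dim W(E_u)\leq\dim Z_0\leq\max\{0,\dim W(E)-1\}.\qedhere
\]
\end{proof}

\section{Double curves}\label{sec-double}

In this section $d=2$ and $C\in\cR$. Put $\delta=-\deg E=g+1-2\gamma$. Then
\[
\chi(E^{-2})=2\delta+1-\gamma=2(g-1)-5(\gamma-1),\qquad
-\chi(E^{-1})=\gamma-1-\delta=N .
\]

Assume until the proof of Theorem \ref{thm-double} that $\chr K=2$. We write
the first equation in \eqref{eq-local} as $z^2=b+cz$. A rope structure on a
chart is an $f\in\mm_RS_R$ with $b=f^2$, and it requires $c=0$. So there is an
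exact sequence
\begin{equation}\label{eq-four}
0\to E^{-1}\to\cN'\to\cN_C\to\cT\to0,
\end{equation}
where a local section of $\cT$ is a pair $(b,c)$ of elements of $S$.

Here is an intrinsic description of $\cT$. The square of a section of $\oo_C$
depends only on its image in $\oo_Y$. This makes $\oo_C$ a locally free
$\oo_Y$-algebra of rank four, which we denote by $\Fr_*\oo_C$. A section
$\varphi$ of $\cN_C$ gives the map $z\mapsto\varphi(z^2)=b+cz$, and in this way
$\cT=\mathcal{H}om(E,\Fr_*\oo_C)$. The pairs $(\beta^2,0)$ form the subsheaf
$\mathcal{H}om(E,\oo_Y)$. Let
\[
\cQ=E^{-1}\otimes(\Fr_*\oo_C/\oo_Y)
\]
be the quotient. The pairs $(0,c)$ form a copy of $E^{-1}$ in $\cT$, with
quotient $E^{-2}$. Hence we have exact sequences of sheaves of abelian groups
\begin{equation}\label{eq-Q}
0\to E^{-1}\to\cT\to E^{-2}\to0,\qquad 0\to E^{-1}\to\cQ\to\cB\to0,
\end{equation}
where $\cB=E^{-1}\otimes(\Fr_*\oo_Y/\oo_Y)$ is the quotient of $E^{-2}$ by the
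squares. It is a line bundle with $\chi(\cB)=\delta$. Differentiation embeds
it, $K$-linearly with respect to the structure coming from $E^{-2}$, in
$\omega_Y\otimes E^{-2}$.

\begin{lemma}\label{lem-Q}
If $2\delta\leq\gamma-1$, then $H^0(\cQ)=0$ for general $C\in\cR$, and for
every $C\in\cR$ if $\gamma=0$.
\end{lemma}

\begin{proof}
Using the relative Frobenius morphism, the bundles $\cQ$ fit into families, so
the condition is open on $\cM$. The hypothesis gives $N\geq\max\{0,\delta\}$.
For general $E$ we therefore have $H^0(E^{-1})=0$,
$h^0(\omega_Y\otimes E)=N$ and $h^0(\cB)=\max\{0,\delta\}$. This finishes the
proof if $\delta\leq0$, in particular if $\gamma=0$.

Let $\delta>0$. We must choose the class $\eta$ of $C$ such that the
connecting map $H^0(\cB)\to H^1(E^{-1})$ is injective. Let
$r_i\colon\oo_Y\to\oo_C$ be local ring sections, so that $r_j-r_i$ represents
$\eta$. A section $\theta$ of $\cB$ is locally the differential of a section
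$b_i$ of $E^{-2}$, which lifts to the section $r_i\circ b_i$ of $\cT$. In
\[
r_jb_j-r_ib_i=r_j(b_j-b_i)+(r_j-r_i)b_i
\]
the first term is zero in $\cQ$, because $b_j-b_i$ is a square. The second is
the contraction of the derivation $r_j-r_i$ with $\theta$. So the connecting
map is the cup product with $\eta$.

By Serre duality $\eta$ is a linear form on $H^0(\omega_Y^2\otimes E^{-1})$,
and we need the pairing $(\theta,v)\mapsto\eta(\theta v)$ on
$H^0(\cB)\times H^0(\omega_Y\otimes E)$ to have no left kernel. Let $\eta$ be
the sum of the evaluations at $\delta$ general points. Evaluation at these
points is bijective on $H^0(\cB)$, and it is surjective on
$H^0(\omega_Y\otimes E)$ because $N\geq\delta$. The claim follows.
\end{proof}

\begin{prop}\label{prop-char2}
If $H^0(\cQ)=0$, then $A$ is isomorphic to
\[
P=K[[y_1,\dots,y_\rho,x_1,\dots,x_N]]/(x_1^2,\dots,x_N^2).
\]
\end{prop}

\begin{proof}
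The hypothesis gives $H^0(E^{-1})=0$ by \eqref{eq-Q}, and then $H^0(\cT)=0$.
By \eqref{eq-four}, $H^0(\cN')$ injects into $H^0(\cN_C)$, and
$h^0(\cN_C)=\rho+N$. So $A\to B=K[[y_1,\dots,y_\rho]]$ is surjective, and
$\mm_A$ is generated by lifts of the $y_i$ and by elements $x_1,\dots,x_N$ of
the kernel.

\emph{Step 1: every deformation has a rope structure on each chart.} For a
$K$-algebra or an ideal $J$, let $J^{(2)}$ be the $K$-subspace of squares. The
claim is that $c=0$ and $b\in S^{(2)}\otimes\mm_R^{(2)}$. Let $R'\to R$ be a
small extension with kernel $K\eps$, and assume the claim for the restriction
$C_R$ of $C_{R'}$. On each chart choose a lift of $C_R$ with a rope structure.
Its difference from $C_{R'}$ gives a local section $\sigma_i$ of $\cT$. On
overlaps $\sigma_i-\sigma_j$ is a pair $(\beta,0)$ with
$\eps\beta\in S^{(2)}\otimes\mm_{R'}^{(2)}$.

If $\eps\notin\mm_{R'}^{(2)}$, then $\beta=0$. The $\sigma_i$ glue to a section
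of $\cT$, hence vanish, and the claim holds for $C_{R'}$. If
$\eps\in\mm_{R'}^{(2)}$, then $\beta$ is a square, and the $\sigma_i$ glue to a
section of $\cQ$. So $\sigma_i=(\beta_i^2,0)$. As $\eps\beta_i^2$ is a square,
the claim holds again.

\emph{Step 2: there is a surjection $P\to A$.} Let $R$ be an Artin quotient of
$A$, and let $\mathfrak a$ be the ideal of elements of $R$ with square zero.
Two local rope structures $f,f'$ satisfy $(f-f')^2=0$. Since $S$ is reduced
and $K$ is perfect, this means $f-f'\in S\otimes\mathfrak a$. So the local
rope structures glue over $R/\mathfrak a$, and $A\to R/\mathfrak a$ factors
through $B$. Thus $x_j^2=0$ in every $R$, hence in $A$.

\emph{Step 3: there is a surjection $A\to P$.} Cover $Y$ by a chart $U_1$ and
an affine open set $U_2$. Choose functions $f_1,\dots,f_N$ on
$Y\cap U_1\cap U_2$ that represent a basis of $H^1(E^{-1})$, where $E$ is
trivialized by $z$. On $U_1$ the universal formal rope over $B$ has the
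equation $z'^2=0$, where $z'=z-f$. Pull it back to $P=B[x]/(x_1^2,\dots,x_N^2)$
and reglue its two pieces by the automorphism
\[
z'\longmapsto z'+\textstyle\sum_jx_jf_j .
\]
This is well defined as $(\sum x_jf_j)^2=0$. By Lemma \ref{lem-embed} the
embedding over $P/(x)=B$ extends to the new family. We get a map $A\to P$
lifting $A\to B$.

This map is injective on tangent spaces. Indeed, consider a non-zero tangent
vector of $P$ with $x$-component $\xi$. If $\xi=0$, use that $A\to B$ is
surjective. If $\xi\neq0$, the obstruction to deforming $Y$ inside the
corresponding first order deformation of $C$ is
$\sum\xi_j[f_j]\neq0$ in $H^1(E^{-1})$, so this deformation is not trivial.
Hence $A\to P$ is surjective.

A surjective endomorphism of a noetherian ring is bijective, so $A\cong P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-double}]
In every characteristic $\chi(\cN_C)=\rho+\chi(E^{-2})$, by Proposition
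\ref{prop-normal} or by \eqref{eq-four} and \eqref{eq-Q}. As $C$ is a local
complete intersection, the Hilbert scheme has dimension at least $\chi(\cN_C)$
at $C$. So $\overline{\cR}$ is not a component if $\chi(E^{-2})>0$.

Let $\chi(E^{-2})\leq0$. If $\chr K\neq2$, then $H^0(E^{-2})=0$ for general
$E$, and for every $E$ if $\gamma=0$. So Proposition \ref{prop-open}(a)
applies. If $\chr K=2$, use Lemma \ref{lem-Q} and Proposition
\ref{prop-char2}.
\end{proof}

\section{Components containing ropes of higher multiplicity}\label{sec-comp}

Now $d\geq3$. We begin with rational supports, where
$E=\bigoplus_{i=1}^m\oo(e_i)$. By Lemma \ref{lem-alg}(a), the largest and the
smallest degree of a summand of $T(E)$ are $e_m-2e_1$ and $e_1-2e_m$. Hence
\begin{equation}\label{eq-van}
H^0(T(E))=0\iff e_m<2e_1,\qquad H^1(T(E))=0\iff 2e_m\leq e_1+1 .
\end{equation}
If $E=\oo(1)^{m-k}\oplus\oo(2)^k$ with $0<k<m$, then
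\begin{equation}\label{eq-12}
H^0(T(E))=\Hom\bigl(\Sym^2(\oo(1)^{m-k}),\oo(2)^k\bigr)
\quad\text{has dimension } k\tbinom{d-k}{2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-every}]
In case (i), $C$ is unobstructed by Propositions \ref{prop-open}(a) and
\ref{prop-param}. In case (ii), every $c$ in \eqref{eq-12} has $a_c=0$, so
Proposition \ref{prop-obstr}(c) applies. In case (iii) use Proposition
\ref{prop-obstr}(b), or Proposition \ref{prop-obstr}(c) together with Lemma
\ref{lem-alg}(c).

Conversely, let $C$ be unobstructed. First we show that $e_1\leq0$ forces
$m=2$. If $e_1\leq0$, there is a global $c$ whose only non-zero product of
local basis vectors is $c(z_1,z_2)=hz_2$, where $0\neq h\in H^0(\oo(-e_1))$.
For $m\geq3$ we have $a_c(z_1,z_1,z_2)=-h^2z_2$ and $a_c(z_1,z_1,z_3)=0$. An
equation $\partial b+a_c=0$ would give both $b(z_1,z_1)=h^2$ and
$b(z_1,z_1)=0$. So $q(c)\neq0$, contradicting Proposition \ref{prop-obstr}(a).

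Let $E_0$ be the balanced bundle with the rank and degree of $E$. It is the
conormal bundle of the general member of $\cR$. The dimension of the tangent
space is constant near a smooth point, so \eqref{eq-h0} gives
$h^0(T(E))=h^0(T(E_0))$. We distinguish three cases.

\emph{Case 1: $\deg E=m$ or $\deg E\geq2m$.} Then $h^0(T(E_0))=0$, so (i)
holds by \eqref{eq-van}.

\emph{Case 2: $\deg E=m+k$ with $0<k<m$.} Suppose $E\neq E_0$. If $e_1\geq1$,
the number $a$ of summands $\oo(1)$ exceeds $m-k$. Then
\[
h^0(T(E))\geq\tbinom{a+1}{2}\sum_l(e_l-1)=k\tbinom{a+1}{2}>h^0(T(E_0)).
\]
If $e_1\leq0$, then $m=2$ and $e_2\geq3$, so $h^0(T(E))\geq4>1=h^0(T(E_0))$.
Hence $E=E_0$, which is (ii).

\emph{Case 3: $\deg E<m$.} Then $e_1\leq0$, so $m=2$. If $\deg E=1$, then
$h^0(T(E_0))=3$, whereas $E\neq E_0$ would give $e_2-2e_1\geq4$ and
$h^0(T(E))\geq5$. So $(e_1,e_2)=(0,1)$. If $\deg E\leq0$, then
$H^1(T(E_0))=0$, hence $H^1(T(E))=0$. In both cases (iii) holds.
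\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Let $C\in\cR$ be general. By \eqref{eq-h0}, $\overline{\cR}$ is a generically
smooth component if and only if $H^0(T(E))=0$. If $\gamma=0$, then $E$ is
balanced and $\kappa=m-\deg E$, so (a) and (b) follow from Theorem
\ref{thm-every} and \eqref{eq-van}.

Let $\gamma\geq1$. Proposition \ref{prop-gen}(a) gives (b), and hence (a) for
$\kappa\leq0$. If $\kappa>0$, it gives $H^1(T(E))=0$. So $C$ is unobstructed
for $d=3$ by Proposition \ref{prop-obstr}(b). For $d\geq4$ it is obstructed by
Propositions \ref{prop-gen}(b) and \ref{prop-obstr}(a).

In the situation of (c) we have $W(E)=0$ by Proposition \ref{prop-gen}(c). By
Proposition \ref{prop-open}(b), the Hilbert scheme has dimension $\rho$ at
$C$, so $\overline{\cR}$ is a component. The tangent space at its general
point has dimension $\rho+\tau\kappa>\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lines}]
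Here $\deg E=-g-m$, and the general rope $C$ has balanced $E$. In cases (a)
and (b) it is unobstructed by Theorem \ref{thm-every}. So it lies on a unique
component. This component is generically smooth and contains the irreducible
family $\cR$. Its dimension is given by \eqref{eq-h0}, \eqref{eq-van} and
\eqref{eq-12}.

In case (c) put $j=|g+m|$. Then $E=\oo^{m-j}\oplus\oo(e)^j$, where $e=-1$ if
$g\geq-m$ and $e=1$ otherwise. Let $d=d_1+\dots+d_{d-j}$ be a partition. If
$e=-1$, let $D_i\to Y$ be a cover of degree $d_i$ with $D_i\cong\pp^1$. If
$e=1$, let $D_i\to Y$ be the split rope with conormal bundle $\oo(1)^{d_i-1}$,
which is $Y$ itself for $d_i=1$. In both cases the direct image of
$\oo_{D_i}$ is $\oo\oplus\oo(e)^{d_i-1}$. So the direct image of the structure
sheaf of the disjoint union $D$ of the $D_i$ is $\oo\oplus E$, with an
associative product $(b,c)$.

The products $(u^2b,uc)$, $u\in K$, define a flat family of finite covers of
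$Y$. Its fibers are isomorphic to $D$ for $u\neq0$. The fiber for $u=0$ is
$C$, regarded as a cover by linear projection onto the line $Y$. The
coordinates of $\pp^n$ are sections of $(\oo\oplus E)(1)$, and they embed all
fibers with $u$ near $0$. For $u\neq0$ the image is a disjoint union of smooth
rational curves of degrees $d_i$ if $e=-1$. If $e=1$, it is a disjoint union
of lines and of $d_i$-ropes on lines with conormal bundles $\oo(1)^{d_i-1}$.

Each of these connected curves is unobstructed, and its small deformations are
curves of the same kind. For the ropes this follows from Proposition
\ref{prop-open}(a) and from Theorem \ref{thm-double} with $N=0$. Hence $C$
lies on a generically smooth component whose general member has connected
components of degrees $d_1,\dots,d_{d-j}$. This holds for every rope with
balanced $E$. As $\cR$ is irreducible and there are finitely many components,
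one such component contains all of $\cR$. Different partitions give different
components. Their general members are smooth or disconnected, so
$\overline{\cR}$ is not a component in case (c). By the dimension formula it
is not one in case (b) either.
\end{proof}

Thus for $2\leq|g+d-1|\leq d-2$ more than one component contains all ropes on
lines. Moreover, Theorem \ref{thm-lines} cannot be strengthened to a statement
about every such component.

\begin{obs}
Let $g=1-d$, so that the general rope $C$ on a line $Y$ has $E=\oo^m$. Under
projection onto $Y$, every curve near $C$ is a finite flat cover given by a
trivial bundle. So it is a product $Z\times Y$ with $Z$ of length $d$, and the
same holds in families. Since sections of $\oo_{Z\times Y}(1)$ lift, the
Hilbert scheme near $C$ is smooth over the stack of algebras of length $d$.
Scaling the product as above shows that every component of this stack contains
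the fiber of $C\to Y$. In characteristic zero and for $d\geq21$, the Hilbert
scheme of $d$ points in $\mathbb A^4$, and hence this stack, has a generically
non-reduced component \cite[Theorem 1.1]{Jel}. So in these cases all ropes of
genus $1-d$ on lines also lie on a generically non-reduced component.
\end{obs}

\begin{obs}\label{rem-open}
Let $d\geq4$, $\gamma\geq1$ and $\kappa>0$. By Theorem \ref{thm-general},
$\overline{\cR}$ is either a generically non-reduced component or not a
component at all. Part (c) of that theorem gives a range in which the first
alternative holds. We do not claim that this range is optimal, and we have not
determined where the two alternatives meet.
\end{obs}

\end{document}
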